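# Round once, send in unary: a short proof that Θ(1/P) feedback bits give minimum outage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koyuncu and Jafarkhani proved that a variable-length quantizer can attain the outage probability of beamforming with perfect channel knowledge, and that the necessary and sufficient feedback rate at power $P$ is $\Theta(1/P)$. We give a half-page proof of achievability. The receiver scales the channel vector, rounds it to integers and sends the integers in unary. The analysis uses Pythagoras' theorem and the integral $\int_0^1 s^{-1/2}\,ds=2$. The resulting bound has an explicit constant and drops the term $1/P^t$ from the original bound. A few more lines give the theorem for the original authors' own quantizer.

## 1. The theorem

A transmitter has $t\ge 2$ antennas. The channel $h\in\mathbb C^t$ has independent $\mathrm{CN}(0,1)$ entries, so the $|h_i|^2$ are independent exponential variables of mean 1. Fix a data rate $\rho>0$, and for a power $P>0$ put
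$$\alpha=\frac{2^\rho-1}{P}.$$
A *beam* is a unit vector $x\in\mathbb C^t$. It is *in outage* if $|\langle x,h\rangle|^2<\alpha$.

A *quantizer* $Q$ consists of a measurable encoder, which maps $h$ to a binary word, and a decoder, which maps that word to a beam $Q(h)$. As in [1], the empty word is allowed. The rate $\mathrm R(Q)$ is the expected length of the word, and $\mathrm{OUT}(Q)$ is the probability that $Q(h)$ is in outage.

Every beam is in outage when $\|h\|^2<\alpha$. Otherwise the beam $h/\|h\|$ avoids outage. So the minimum outage probability, attained with full channel knowledge, is
$$\mathrm{OUT}(\mathrm{Full})=\Pr(\|h\|^2<\alpha).$$

**Theorem.** For every $P>0$ the following hold.

**(a)** The explicit quantizer $U$ of Section 3 satisfies
$$\mathrm{OUT}(U)=\mathrm{OUT}(\mathrm{Full}),\qquad \mathrm R(U)\le 8t\alpha .$$
Its decoder does not depend on $P$ or $\rho$.

**(b)** The quantizer $Q^\star$ of [1], defined in Section 4, satisfies
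$$\mathrm{OUT}(Q^\star)=\mathrm{OUT}(\mathrm{Full}),\qquad \mathrm R(Q^\star)\le 12\,t^{3/2}\alpha .$$

**(c)** Every quantizer $Q$ with $\mathrm{OUT}(Q)=\mathrm{OUT}(\mathrm{Full})$ has $\mathrm R(Q)\ge\alpha-\tfrac32\alpha^2$.

Parts (a) and (c) show that the necessary and sufficient rate is $\Theta(1/P)$. Parts (b) and (c) imply Theorems 1 and 2 of [1] as stated there. The excluded case $t=1$ needs no feedback, since all beams are then equivalent.

## 2. Previous proofs and what is new

**Layered grids.** The result is due to Koyuncu and Jafarkhani [1], with the bound $\mathrm R(Q^\star)\le C_0(1/P+1/P^t)$ for an unspecified constant $C_0$. Their proof builds nested grid codebooks and proves a covering estimate for each one. It then encodes the index of the first beam that avoids outage, bounds the probability of reaching each layer by that of a spherical shell, and sums over the layers.

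A more direct form of the grid scheme is described by Koyuncu, Zou and Jafarkhani [3, Section IV-A], who attribute it to [2]. The receiver computes a sufficient resolution $L(h)$ and sends a quantized direction in $2t(L(h)+3)$ bits. This still requires a quantization estimate at each resolution, followed by an estimate of the mean of $L(h)$. The paper [3] also obtains a rate bounded independently of $t$.

**Random codebooks.** This approach is announced in [1] and carried out for multicast channels in [4]. The underlying first-match bound appears in [5], and [6, Appendix B] gives a short proof. Applying it here takes four steps: compute the measure of a spherical cap, apply Jensen's inequality to a geometric waiting time, show that a logarithmic integral is $O(\alpha)$, and select a good realization of the codebook. The codebook is not explicit, and the argument says nothing about $Q^\star$.

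**What is new.** We show that *no efficient code is needed*. Let $S=\|h\|^2-\alpha$ be the channel's spare gain. The covering estimate in [1] bounds the loss of gain linearly in the grid spacing. It therefore calls for grid coordinates of size about $1/S$, which have infinite mean and must be coded economically. By Pythagoras, the loss is in fact quadratic in the spacing. Coordinates of size about $1/\sqrt S$ suffice, and these have *finite* mean, so they can be sent in unary.

As a result, the proof of (a) has no layers, codebook count, first-match rule, random coding, logarithms or infinite series.

We keep two ideas from [1–3]: send nothing when a default beam works or outage is unavoidable, and adapt the precision to the channel. The converse (c) is the argument of [1], included for completeness. No result from the references is used in the proofs.

## 3. Proof of (a)

**The quantizer $U$.** Let
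$$S=\|h\|^2-\alpha,\qquad A=\{\,|h_1|^2<\alpha,\ S>0\,\}.$$

- Outside $A$, send the empty word. The transmitter uses the beam $e_1=(1,0,\dots,0)$.
- On $A$, put $\lambda=\sqrt{t/(2S)}$. Round each of the $2t$ real coordinates of $\lambda h$ to the nearest integer, with ties rounded up, and call the result $z\in\mathbb Z[i]^t$. Send each real coordinate $k$ of $z$ as a sign bit, then $|k|$ ones, then a zero. The transmitter reads off $z$ and uses the beam $z/\|z\|$.

**Outage.** Each real coordinate moves by at most $1/2$, so $\|\lambda h-z\|^2\le t/2$. Equivalently, $\|h-z/\lambda\|^2\le S$. Since $S<\|h\|^2$, this forces $z\neq0$. By Pythagoras,
$$\Big|\Big\langle \frac z{\|z\|},h\Big\rangle\Big|^2=\|h\|^2-\operatorname{dist}(h,\mathbb Cz)^2\ \ge\ \|h\|^2-S=\alpha. \tag{1}$$
So there is no outage on $A$. Outside $A$, the beam $e_1$ is in outage only if $S\le0$. Since $\Pr(S=0)=0$, we get $\mathrm{OUT}(U)=\mathrm{OUT}(\mathrm{Full})$.

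**Length.** Since $\|h\|\le\sqrt S+\sqrt\alpha$,
$$\|z\|\le\lambda\|h\|+\sqrt{t/2}\le\sqrt{t/2}\,\Big(2+\sqrt{\alpha/S}\Big). \tag{2}$$
A coordinate $k$ costs $|k|+2$ bits. By Cauchy–Schwarz, the word therefore has length at most
$$4t+\sqrt{2t}\,\|z\|\le t\Big(6+\sqrt{\alpha/S}\Big). \tag{3}$$

**Rate.** Given $h_1$, the variable $S$ is $|h_2|^2$ plus an independent term, so its conditional density is at most 1. Hence
$$\mathbb E\big[S^{-1/2}\mathbf 1_{S>0}\,\big|\,h_1\big]\le 1+\int_0^1(s^{-1/2}-1)\,ds=2 .$$
Also $\Pr(|h_1|^2<\alpha)\le\min(\alpha,1)\le\sqrt\alpha$. Therefore
$$\Pr(A)\le\alpha,\qquad \mathbb E\Big[\sqrt{\alpha/S}\;\mathbf 1_A\Big]\le2\alpha. \tag{4}$$
By (3) and (4), $\mathrm R(U)\le t(6\alpha+2\alpha)=8t\alpha$. ∎

## 4. Proof of (b)

This section is needed only to recover the theorem for the particular quantizer of [1].

**Definition of $Q^\star$.** For $\ell\ge0$, consider the vectors $y\in\mathbb C^t$ with $0<\|y\|\le1$ whose $2t$ real coordinates are multiples of $2^{-\ell-1}$ lying in $(-1,1)$. Let $\mathcal Y_\ell$ be the set of their directions $y/\|y\|$. These sets increase with $\ell$. Each coordinate has fewer than $2^{\ell+2}$ possible values, so $|\mathcal Y_\ell|\le2^{2t(\ell+2)}$.

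List their union as $y_0,y_1,\dots$ in any order that makes each $\mathcal Y_\ell$ an initial segment. The quantizer $Q^\star$ uses the first $y_n$ that is not in outage, or $y_0$ if there is none. The word for $y_n$ has length $\lfloor\log_2(n+1)\rfloor$.

**Proof.** Whenever $S>0$, define $z$ as in Section 3. Inequalities (1) and (2) hold, since their proofs used only $S>0$. Choose $\ell\ge0$ with $2^\ell\le\|z\|<2^{\ell+1}$. Taking $y=z/2^{\ell+1}$ shows that $z/\|z\|\in\mathcal Y_\ell$. By (1), $Q^\star$ avoids outage, so $\mathrm{OUT}(Q^\star)=\mathrm{OUT}(\mathrm{Full})$.

The chosen index satisfies $n+1\le|\mathcal Y_\ell|$. By (2), its word has length at most
$$2t(\ell+2)\le4t\,2^\ell\le4t\|z\|\le(2t)^{3/2}\Big(2+\sqrt{\alpha/S}\Big).$$
Up to a null set, the word is empty outside the event $\{|\langle y_0,h\rangle|^2<\alpha,\ S>0\}$. The law of $h$ is unitarily invariant, so (4) holds with this event in place of $A$. Thus
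$$\mathrm R(Q^\star)\le4(2t)^{3/2}\alpha\le12\,t^{3/2}\alpha.\qquad\blacksquare$$

## 5. Proof of (c)

Let $x$ be the beam assigned to the empty word, or any beam if that word is unused. Whenever $x$ is in outage, either $Q$ is in outage or at least one bit is sent. Hence
$$\alpha-\tfrac12\alpha^2\le1-e^{-\alpha}=\Pr(|\langle x,h\rangle|^2<\alpha)\le\mathrm{OUT}(Q)+\mathrm R(Q).$$
The claim follows because
$$\mathrm{OUT}(Q)=\mathrm{OUT}(\mathrm{Full})\le\Pr(|h_1|^2<\alpha,\ |h_2|^2<\alpha)\le\alpha^2.\qquad\blacksquare$$

## 6. Three by-products

The theorem is now proved. Small changes to $U$ give the following further results.

**The exact leading constant.** The conclusion of [1] asks for the minimum rate $R_{\min}$ at which $\mathrm{OUT}(\mathrm{Full})$ is attainable, understood here as an infimum. We have
$$\alpha-\tfrac32\alpha^2\le R_{\min}\le\alpha+8t\alpha^2 ,$$
so $R_{\min}=(2^\rho-1)/P+O(P^{-2})$ as $P\to\infty$.

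*Proof.* The lower bound is (c). For the upper bound, modify $U$ on $A\cap\{|h_2|^2\ge\alpha\}$ by sending the otherwise unused word "0", which stands for the beam $e_2$. This case contributes at most $\alpha$ to the rate.

The rest of $A$ has probability at most $\alpha^2$. There, by (3), the length is at most $7t+t(\sqrt{\alpha/S}-1)_+$. By the conditional density bound, this case contributes at most
$$7t\alpha^2+t\alpha\int_0^\alpha\big(\sqrt{\alpha/s}-1\big)\,ds=8t\alpha^2.\qquad\blacksquare$$

**Prefix-free feedback.** Each nonempty word of $U$ consists of exactly $2t$ self-delimiting blocks. Put a 1 in front of each such word, and replace the empty word by 0. The resulting code is prefix-free and has rate at most $1+(8t+1)\alpha$. This recovers the rate $1+O(1/P)$ noted in [1].

**A bound independent of the number of antennas.** For every $t$, the minimum outage probability is attainable with rate at most $2\alpha(6+\sqrt{\pi\alpha})$. The idea of using only as many antennas as needed comes from [3].

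*Proof.* Extend $h_1,\dots,h_t$ to an infinite i.i.d. sequence. Let $\tau$ be the first index for which
$$S'=|h_1|^2+\dots+|h_\tau|^2-\alpha>0.$$
If $\tau=1$ or $\tau>t$, send the empty word and use $e_1$. Otherwise, round and send $(h_1,\dots,h_\tau)$ as in Section 3, with $\tau,S'$ in place of $t,S$. The transmitter finds $\tau$ by counting blocks and pads the beam with zeros. By (1), outage occurs only if $\|h\|^2\le\alpha$.

The partial sums of the $|h_i|^2$ form a Poisson process of rate 1. So $\mathbb E[\tau-1]=\alpha$, and the overshoot $S'$ is exponential of mean 1 and independent of $\tau$. In particular, $\mathbb E[(S')^{-1/2}]=\sqrt\pi$. Since $\tau\le2(\tau-1)$ when $\tau\ge2$, inequality (3) bounds the rate by
$$\mathbb E\Big[2(\tau-1)\big(6+\sqrt{\alpha/S'}\big)\Big]=2\alpha\big(6+\sqrt{\pi\alpha}\big).\qquad\blacksquare$$

## References

[1] E. Koyuncu and H. Jafarkhani, "Very low-rate variable-length channel quantization for minimum outage probability," *Proc. Data Compression Conference*, 2013. arXiv:1210.8441.

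[2] E. Koyuncu and H. Jafarkhani, "Variable-length limited feedback beamforming in multiple-antenna fading channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[3] E. Koyuncu, X. Zou and H. Jafarkhani, "Interleaving channel estimation and limited feedback for point-to-point systems with a large number of transmit antennas," *IEEE Trans. Wireless Commun.*, vol. 17, 2018. arXiv:1808.05410.

[4] X. Liu, E. Koyuncu and H. Jafarkhani, "Multicast networks with variable-length limited feedback," *IEEE Trans. Wireless Commun.*, vol. 14, 2015.

[5] V. Kostina, Y. Polyanskiy and S. Verdú, "Variable-length compression allowing errors," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[6] V. Kostina, "Single-shot lossy compression: mutual information bounds," arXiv:2602.07280, 2026.
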